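# Mortenson's supercongruence and its extension to all prime powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osburn, Straub and Zudilin proved a congruence modulo $p^3$ between a truncated ${}_6F_5(1)$ series and the $p$th coefficient of the newform of weight 6 and level 8. We prove it modulo $p^5$ for every odd prime, as conjectured by Mortenson. For the series truncated after $np^s$ terms we prove a three-term congruence modulo $p^{6s-1}$ (modulo $p^{6s-2}$ if $p=5$). This implies the conjecture of Roberts and Rodriguez Villegas that the Dwork quotients of the series agree with the unit root modulo $p^{5s}$.

## 1. Introduction

Put
$$S_d(N)=\sum_{k=0}^{N-1}\left(\frac{(1/2)_k}{k!}\right)^{d}.$$
The newforms of level 8 and weights 4 and 6 are
$$\sum a(n)q^n=\eta(2z)^4\eta(4z)^4,\qquad \sum b(n)q^n=\eta(2z)^{12}+32\,\eta(2z)^4\eta(8z)^8 .$$

### Previous results

Osburn, Straub and Zudilin [OSZ] proved that $S_6(p)\equiv b(p)\pmod{p^3}$ for odd primes $p$. They record Mortenson's conjecture that this holds modulo $p^5$, and describe even the modulus $p^4$ as a challenge. I know of no later improvement of the exponent 3.

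Suppose that $p\nmid 2b(p)$, and let $\gamma_p$ be the $p$-adic unit root of $T^2-b(p)T+p^5$. Roberts and Rodriguez Villegas [RRV, §3] conjectured that
$$S_6(p^s)/S_6(p^{s-1})\equiv\gamma_p\pmod{p^{5s}}\qquad(s\ge1).\tag{1.1}$$
Dwork's general congruences [Dw] control these quotients modulo $p^s$.

In weight 4, Kilbourn [Ki] proved that $S_4(p)\equiv a(p)\pmod{p^3}$. The corresponding Dwork quotients are known modulo $p^3$ [LTYZ, Zu], and the modulus $p^{3s}$ is conjectured in [RRV, §2].

### New results

**Theorem 1.** *Let $p$ be an odd prime and $n\ge1$. Then*
$$S_6(np)\equiv b(p)\,S_6(n)\pmod{p^5}.\tag{1.2}$$
*In particular, $S_6(p)\equiv b(p)\pmod{p^5}$. Moreover, for $s\ge2$ and $p\ne5$,*
$$S_6(np^s)-b(p)\,S_6(np^{s-1})+p^5S_6(np^{s-2})\equiv0\pmod{p^{6s-1}}.\tag{1.3}$$
*For $p=5$, congruence (1.3) holds modulo $5^{6s-2}$.*

The theorem has no ordinarity hypothesis.

**Corollary 2.** *If $p\nmid2b(p)$, then $S_6(np^s)\equiv\gamma_p\,S_6(np^{s-1})\pmod{p^{5s}}$ for all $n,s\ge1$. In particular, (1.1) holds.*

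The exponents cannot be raised in general. Direct calculation shows that $S_6(p)-b(p)$ has $p$-adic valuation exactly 5 for $p=3,5,7$, and that $S_6(9)-20S_6(3)+3^5$ has 3-adic valuation exactly 11.

The same proof extends Kilbourn's theorem.

**Theorem 3.** *Let $p\ge5$ and $n\ge1$. Then $S_4(np)\equiv a(p)S_4(n)\pmod{p^3}$, and for $s\ge2$,*
$$S_4(np^s)-a(p)\,S_4(np^{s-1})+p^3S_4(np^{s-2})\equiv0\pmod{p^{4s-1}}.$$
*If $p\nmid a(p)$, then for every $s\ge1$ the quotient $S_4(p^s)/S_4(p^{s-1})$ is congruent modulo $p^{3s}$ to the unit root of $T^2-a(p)T+p^3$.*

### Method and credits

We express the passage from $N$ to $Np$ by an operator $U$ on power series in the summation index. Modulo telescoping terms, $U$ acts on a space of dimension $d-1$. A reflection and a residue functional cut out a stable plane containing the constant function 1. We compute the determinant (§4) and the trace (§5) of $U$ on this plane exactly, and then bound its matrix entries (§6).

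The use of a compact operator, a trace formula and a duality follows Dwork's general method. The function $U1$ is essentially the $p$-adically perturbed sum used in [LTYZ]. The rational functions of §2 are those of Nesterenko that appear in [OSZ], and their limit is in the spirit of Diamond's log-gamma function [Di]. The existence of an involution on the underlying motive is noted in [RRV]. Lemma 8 is a finite-field counterpart of Whipple's ${}_7F_6$ transformation (compare [LLT]). It rests on the Barnes identity of [HP, LS], which we reprove.

### Notation and quoted results

Throughout, $d=2\ell\in\{4,6\}$, $p$ is an odd prime, and $(d,p)\ne(4,3)$. We put
$$m=\tfrac{p-1}2,\qquad \epsilon=(-1)^m,\qquad y=x+\tfrac14,\qquad A(k)=\left(\tfrac{(1/2)_k}{k!}\right)^d\in\mathbb Z_p .$$
Let $\phi$ be the quadratic character of $\mathbb F_p^\times$ and $\psi$ a nontrivial additive character of $\mathbb F_p$. Write $\mathfrak g(\chi)=\sum_{c\ne0}\chi(c)\psi(c)$ and $\tau=\mathfrak g(\phi)$. Thus $\mathfrak g(1)=-1$ and $\tau^2=\epsilon p$.

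**(A) Morita's gamma function.** The function $\Gamma_p:\mathbb Z_p\to\mathbb Z_p^\times$ is continuous, with $\Gamma_p(0)=1$. The ratio $\Gamma_p(x+1)/\Gamma_p(x)$ equals $-x$ if $x$ is a unit and $-1$ otherwise. Also $\Gamma_p(x)\Gamma_p(1-x)=\pm1$, with sign depending only on $x\bmod p$.

**(B) The Gross–Koblitz formula [GK].** Let $q=p^\nu$, and let $\omega_q$ be the Teichmüller character of $\mathbb F_q^\times$. Let $\varpi$ be the root of $\varpi^{p-1}=-p$ attached to $\psi$. For $0\le a<1$ with $(q-1)a\in\mathbb Z$,
$$\sum_{z\in\mathbb F_q^\times}\omega_q(z)^{-(q-1)a}\psi(\operatorname{tr}z)=-\varpi^{(p-1)\sum_{i=0}^{\nu-1}\{p^ia\}}\prod_{i=0}^{\nu-1}\Gamma_p(\{p^ia\}).$$

**(C) Modularity.** Put
$$H_d=\frac1{1-p}\sum_\chi\left(\frac{\mathfrak g(\chi)\mathfrak g(\phi\bar\chi)}{\tau}\right)^d .$$
In Greene's notation, $H_d=-p^{d-1}\,{}_dF_{d-1}(1)$. By [AO] and [FOP, Corollary 1.6],
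$$a(p)=H_4-p,\qquad b(p)=H_6-pH_4+(1-\epsilon)p^2 .$$

We also use the Hasse–Davenport relation, traces of compact operators on $p$-adic Banach spaces [Se], and the Mittag-Leffler decomposition of rigid analytic functions [FvdP, §2.2].

## 2. Interpolating the summand

For $x\in\mathbb Z_p$ put
$$f(x)=\left(\frac{\Gamma_p(x+\frac12)\,\Gamma_p(-x)}{\Gamma_p(\frac12)}\right)^d .$$
Then $f(0)=1$ and $f(-\frac12-x)=f(x)$. For $0\le k\le p-1$ and $t\in p\mathbb Z_p$, define
$$F_k(t)=f(t)\left(\frac{(t+\frac12)_k}{(t+1)_k}\right)^d .$$
By (A),
$$F_k(t)=\begin{cases}f(k+t),&k\le m,\\ (t+\frac p2)^df(k+t),&k>m,\end{cases}\tag{2.1}$$
and
$$F_{p-1}(t)\,(t+p-\tfrac12)^d=(t+\tfrac p2)^df(t+p).\tag{2.2}$$
Induction on $j\geq 0$, using (2.2), gives
$$A(k+pj)=A(j)F_k(pj).\tag{2.3}$$

We need a second interpolation, defined away from $\mathbb Z_p$. Let
$$X=\{x\in\mathbb C_p:|x-k|>1/p\text{ for all }k\in\mathbb Z\},\qquad \mathcal C=\{x\in\mathbb C_p:1<|x|<\sqrt p\}.$$
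Let $\mathcal M$ be the ring of rigid analytic functions on $X$ with at most a pole at $\infty$. It is stable under $x\mapsto-x$ and under integer translations. By the Mittag-Leffler decomposition, its elements are the functions
$$\Phi(x)=\text{polynomial}+\sum_{k=0}^{p-1}\Phi_k(x-k),\qquad \Phi_k(t)=\sum_{j\ge1}c_{k,j}t^{-j},\tag{2.4}$$
where each $\Phi_k$ converges for $|t|>1/p$.

For a function analytic on $\mathcal C$, let $\operatorname{Res}$ denote the coefficient of $x^{-1}$ in its Laurent series. It is invariant under translations by $\mathbb Z_p$ and changes sign under $x\mapsto-x$. For $\Phi\in\mathcal M$,
$$\operatorname{Res}\Phi(x)=p\sum_{k\bmod p}\operatorname{Res}\Phi(k+px),\tag{2.5}$$
since both sides equal $\sum_kc_{k,1}$. Any system of representatives $k$ may be used.

Finally, put
$$R_n(x)=\frac1x\prod_{j=1}^n\frac{x+j}{x-j}.$$

**Lemma 4.** (a) *On $p\mathbb Z_p$, the functions $F_k(t)$ and $f(j+t)$, $j\in\mathbb Z$, are given by power series in $\mathbb Z_p[[t]]$. In $\mathbb F_p[[t]]$ we have*
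$$F_k(t)=\bigl(\epsilon\,t\,R_m(k+t)\bigr)^\ell.\tag{2.6}$$

(b) *There is $\mathcal A\in\mathcal M$ such that*
$$(x+1)^d\mathcal A(x+1)=(x+\tfrac12)^d\mathcal A(x),\qquad \mathcal A(x)\mathcal A(-x)=(-1)^\ell x^{-d},\tag{2.7}$$
$$F_k(px)\,\mathcal A(x)=(\epsilon p)^\ell\mathcal A(k+px)\qquad(x\in\mathcal C,\ 0\le k<p),\tag{2.8}$$
$$\mathcal A(x)=y^{-\ell}\left(1-\tfrac{\ell}{32}y^{-2}+O(y^{-3})\right)\quad\text{at }\infty.\tag{2.9}$$

*Proof.* For $s\ge1$ let $n_s=(p^s-1)/2$, so that $n_s\to-\frac12$ in $\mathbb Z_p$. Put
$$Q_s(x)=xR_{n_s}(x),\qquad u_s(t)=\prod_{1\le j\le n_s,\ p\nmid j}\frac{j+t}{j-t}\in\mathbb Z_p[[t]].$$
The interval $n_s<j\le n_{s+1}$ has length $mp^s$. It therefore has a permutation $j\mapsto j'$ with $j+j'\equiv0\pmod{p^s}$, and
$$\frac{Q_{s+1}(x)}{Q_s(x)}=\prod_{n_s<j\le n_{s+1}}\left(1+\frac{j+j'}{x-j}\right).$$
Hence, for each $r>1/p$, the $Q_s$ converge uniformly on the set where $|x-k|\ge r$ for all $k\in\mathbb Z$, including $\infty$. The limit $Q$ lies in $\mathcal M$.

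The same pairing gives $u_{s+1}\equiv u_s\pmod{p^s}$, because the number of new factors is even. So $u_s\to u\in\mathbb Z_p[[t]]$, and $u\equiv u_1=\epsilon tR_m(t)\pmod p$. For $t\in p\mathbb Z_p$, (A) gives
$$u(t)=\lim_s\frac{\Gamma_p(n_s+1+t)\,\Gamma_p(1-t)}{\Gamma_p(n_s+1-t)\,\Gamma_p(1+t)}=\left(\frac{\Gamma_p(\frac12+t)\,\Gamma_p(-t)}{\Gamma_p(\frac12)}\right)^2 .$$
Thus $f(t)=u(t)^\ell$. Together with (A), this proves the integrality statements in (a). Next,
$$\frac{R_n(x+1)}{R_n(x)}=\frac{(x+n+1)(x-n)}{(x+1)^2},\qquad R_n(x)R_n(-x)=-x^{-2}.\tag{2.10}$$
The first identity with $n=m\equiv-\frac12\pmod p$ gives (2.6).

Set $\mathcal A=(Q/x)^\ell$. Taking $n=n_s$ and $s\to\infty$ in (2.10) gives (2.7). Separating the multiples of $p$ in the product gives $Q_{s+1}(px)=\epsilon\,u_{s+1}(px)Q_s(x)$. This yields (2.8) for $k=0$, and the other cases follow from (2.7).

Finally, $xR_n(x)=\exp\bigl(n(n+1)/x+O(x^{-3})\bigr)$ as a formal series in $1/x$. Hence $Q=1-\frac1{4x}+\frac1{32x^2}+O(x^{-3})$, which gives (2.9). ∎

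Write $\nabla G(x)=G(x+1)-G(x)$.

**Lemma 5.** *If $\Phi\in\mathcal M$ and $\operatorname{Res}\Phi=0$, then $\Phi=\nabla G$ for some $G\in\mathcal M$.*

*Proof.* Use (2.4). Polynomials lie in $\nabla\mathcal M$, and so do the differences $\Phi_k(x-k)-\Phi_k(x)$. It remains to treat $\sum_k\Phi_k(x)$. This series has no $x^{-1}$ term, so it is the derivative of a series $\Psi$ in $1/x$ that converges for $|x|>1/p$. With $B_i$ the Bernoulli numbers, put
$$G_1=\sum_{i\ge0}B_i\,p^{i-1}\,\Psi^{(i)}/i! .$$
We have $|B_i|\le p$. In the supremum norm on $|x|\ge r>1/p$, we have $\|\Psi^{(i)}/i!\|\le r^{-i}\|\Psi\|$. So $G_1$ is analytic for $|x|>1/p$, including $\infty$. The generating function of the $B_i$ gives $G_1(x+p)-G_1(x)=\Psi'(x)$. Take $G(x)=\sum_{i=0}^{p-1}G_1(x+i)$. ∎

## 3. The operator $U$

Let $\mathcal T=\mathbb Q_p\langle x\rangle$ be the Banach algebra of power series converging on $|x|\le1$, with unit ball $\mathcal T^\circ$. Its elements are determined by their values on $\mathbb Z_p$. Let $\mathcal O\subset\mathcal T$ consist of the series converging on $|x|<\sqrt p$. Let
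$$\Lambda=\mathbb Z_p[[px]]=\mathbb Z_p[[py]]\subset\mathcal O.$$

Define operators on $\mathcal T$ by
$$Ug(x)=\sum_{k=0}^{p-1}F_k(px)\,g(k+px),\qquad U'r(x)=p^df(px)\,r(px),$$
$$\Delta r(x)=(x+\tfrac12)^dr(x+1)-x^dr(x),$$
$$\iota g(x)=g(-\tfrac12-x),\qquad \iota'r(x)=-r(\tfrac12-x).$$
Both $U$ and $U'$ map $\mathcal T^\circ$ into $\Lambda$. The involution $\iota$ is $y\mapsto-y$. The words *even* and *odd*, applied to functions, refer to $y$.

Put $\Sigma_n(g)=\sum_{k=0}^{n-1}A(k)g(k)$. By (2.3) and by telescoping,
$$\Sigma_n(Ug)=\Sigma_{np}(g),\qquad \Sigma_n(\Delta r)=n^dA(n)r(n).\tag{3.1}$$

The sum defining $U\Delta r$ also telescopes. Using (2.2) for its last term gives the first of the following identities, and the second is immediate:
$$U\Delta=\Delta U',\qquad \iota\Delta=\Delta\iota'.\tag{3.2}$$

Next put
$$U_0g(x)=\sum_{k=0}^m(fg)(k+px),\qquad Kg(x)=\sum_{k=-m}^{-1}(fg)(k+px).$$
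By (2.1), $Ug=U_0g+p^d(x+\frac12)^dKg(x+1)$. The symmetry of $f$ and the substitution $k\mapsto m-k$ give $\iota U\iota g=U_0g+p^dx^dKg(x)$. Therefore
$$Ug-\iota U\iota g=p^d\Delta Kg,\qquad K\mathcal T^\circ\subset\Lambda.\tag{3.3}$$

### Reduction modulo $\Delta$

For $i\ge0$, the polynomial
$$\Delta\bigl((x-\tfrac14)^i\bigr)=(y+\tfrac14)^d(y+\tfrac12)^i-(y-\tfrac14)^d(y-\tfrac12)^i$$
has degree $j=d+i-1$, parity $(-1)^j$ and leading coefficient $j+1-\ell$.

Let $P$ be the space of polynomials over $\mathbb Q_p$ of degree at most $d-2$. Every polynomial $g$ can then be written uniquely as
$$g=\Pi g+\Delta\sigma g,\qquad \Pi g\in P,\quad \sigma g\in\mathbb Q_p[x],\tag{3.4}$$
and $\Pi$ preserves parity. By induction on $j$, both $D_j\Pi(y^j)$ and $D_j\sigma(y^j)$ have coefficients in $\mathbb Z_p$, where
$$D_j=\prod_{\substack{d-1\le i\le j\\ i\equiv j\ (2)}}(i+1-\ell).\tag{3.5}$$

Since $D_j$ divides $j!$, we have $v_p(D_j)\le j/2$. Also $\deg\sigma(y^j)\le j$. So $\Pi$ and $\sigma$ extend termwise to maps
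$$\Pi:\Lambda[1/p]\to P,\qquad\sigma:\Lambda[1/p]\to\mathcal O,$$
and (3.4) still holds. Both maps are continuous from $\Lambda$, with its $(p,py)$-adic topology, to $\mathcal T$. The operator $p^d\Delta$ is continuous on $\Lambda$, and polynomials are dense in $\Lambda$. Hence the identities $\Pi\Delta=0$ and $\sigma\Delta=1$ remain true on $\Lambda[1/p]$.

Define
$$\bar U=\Pi U|_P\in\operatorname{End}(P).$$
By (3.3), $\bar U$ commutes with $\iota$. It therefore preserves the even and odd subspaces $P^+$ and $P^-$.

## 4. A stable plane and its determinant

For $g\in\mathcal O$ put $\rho(g)=\operatorname{Res}(\mathcal Ag)$. Let $r\in\mathcal O$ and let $g$ be a polynomial. By (2.7) and (2.8), on $\mathcal C$ we have
$$\mathcal A\,\Delta r=\nabla(x^d\mathcal Ar),\qquad \mathcal A\,Ug=(\epsilon p)^\ell\sum_{k=0}^{p-1}(\mathcal Ag)(k+px).\tag{4.1}$$
The first identity gives $\rho\Delta=0$. The second, with (2.5), then gives
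$$\rho(\bar Ug)=\epsilon^\ell p^{\ell-1}\rho(g)\qquad(g\in P).\tag{4.2}$$
So $V=P^+\cap\ker\rho$ is stable under $\bar U$. By (2.9), $\rho(y^{\ell-1})=1$, and $V$ has the basis $1,e$, where
$$e=y^4+\tfrac3{32}y^2\quad(d=6),\qquad e=y^2\quad(d=4).$$

**Proposition 6.** $\det(\bar U|V)=p^{d-1}$.

*Proof.* Let $\mathcal Z$ be the space of $g\in\mathcal O$ such that $\mathcal Ag=\nabla G_g$ for some $G_g$ analytic on $\mathcal C$. It contains $\Delta\mathcal O$ by (4.1). It contains $V$ by Lemma 5, and for $g\in V$ we may take $G_g\in\mathcal M$.

A nonzero analytic function has finitely many zeros on a circle. So an analytic function on $\mathcal C$ with period 1 is constant, and $G_g$ is unique up to a constant. Since $\rho$ vanishes on $\mathcal Z$, the pairing
$$\langle g,h\rangle=\operatorname{Res}\bigl(G_g(x)\,(\mathcal Ah)(-x)\bigr)$$
is well defined on $\mathcal Z$. It is alternating, because
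$$\langle g,h\rangle=\operatorname{Res}\bigl(G_g(x)(G_h(1-x)-G_h(-x))\bigr)=\operatorname{Res}\bigl(\nabla G_g(x)\,G_h(-x)\bigr)=-\langle h,g\rangle .$$
By (4.1) and (2.7),
$$\langle\Delta r,h\rangle=(-1)^\ell\operatorname{Res}\bigl(r(x)h(-x)\bigr)=0.$$
For $g=1$ we may take $G_g=x^{1-\ell}/(1-\ell)+O(x^{-\ell})$ at $\infty$. Hence $\langle1,e\rangle=(-1)^\ell/(1-\ell)\ne0$.

It therefore suffices to prove that $\langle Ug,Uh\rangle=p^{d-1}\langle g,h\rangle$ for $g,h\in V$. Write $G=G_g\in\mathcal M$. By (4.1) we may take $G_{Ug}(x)=(\epsilon p)^\ell G(px)$, so
$$\langle Ug,Uh\rangle=p^d\sum_{k=0}^{p-1}\operatorname{Res}\bigl(G(px)\,(\mathcal Ah)(k-px)\bigr).$$
On the other hand, (2.5) with the representatives $-k$ gives
$$\langle g,h\rangle=p\sum_{k=0}^{p-1}\operatorname{Res}\bigl(G(px-k)\,(\mathcal Ah)(k-px)\bigr).$$
Now $G(px)-G(px-k)=\sum_{j=1}^k(\mathcal Ag)(px-j)$. For $1\le j\le k\le p-1$ and $t=px$, (2.7) gives
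$$\mathcal A(t-j)\,\mathcal A(k-t)=\frac{(-1)^\ell}{(t-j)^d}\prod_{i=j}^{k-1}\left(\frac{i+\frac12-t}{i+1-t}\right)^d\in\mathbb Z_p[[t]].$$
These terms contribute no residue. So the two sums of residues agree term by term. ∎

## 5. The trace

Let $F=\mathbb F_p$. Let $E$ be either $F\times F$ or $\mathbb F_{p^2}$, with sign $s_E=1$ or $s_E=-1$ respectively. Denote its conjugation, trace and norm by $\bar z$, $\operatorname{tr}z$ and $Nz$. For characters $\theta$ of $E^\times$ and $\chi$ of $F^\times$, put
$$\mathfrak G_\theta(\chi)=s_E\sum_{z\in E^\times}\theta(z)\chi(Nz)\psi(\operatorname{tr}z),\qquad \mathfrak G_\theta=\mathfrak G_\theta(1).$$

There are $p-s_E$ characters $\theta$ whose restriction to $F^\times$ is $\phi$. Let $\mathbf M_+$ and $\mathbf M_-$ denote the averages over these characters for $s_E=1$ and $s_E=-1$. Put $\mathbf M=\frac12(\mathbf M_++\mathbf M_-)$. By definition, $H_d=-\mathbf M_+[(\mathfrak G_\theta/\tau)^d]$.

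**Lemma 7.** *We have $\operatorname{Tr}\bar U=H_d$ and $\operatorname{Tr}(\bar U\iota)=\mathbf M_-[(\mathfrak G_\theta/\tau)^d]$. Consequently,*
$$\operatorname{Tr}(\bar U|P^-)=-\mathbf M[(\mathfrak G_\theta/\tau)^d].$$

*Proof.* Let $(L,L')$ be $(U,U')$ or $(U\iota,U'\iota')$. By (3.2), $L\Delta=\Delta L'$. The estimates of §3 show that $L$, $L'$ and $\sigma L$ are norm limits of finite-rank operators on $\mathcal T$, so they are compact. Moreover,
$$\operatorname{Tr}(\Delta\sigma L)=\operatorname{Tr}(\sigma L\Delta)=\operatorname{Tr}(\sigma\Delta L')=\operatorname{Tr}L' .$$
Hence (3.4) gives $\operatorname{Tr}(\Pi L|_P)=\operatorname{Tr}L-\operatorname{Tr}L'$.

Consider an operator $g\mapsto\varphi(x)g(c+\lambda x)$ with $\varphi\in\mathcal T$, $c\in\mathbb Z_p$ and $\lambda=\pm p$. Let $x_0$ be the fixed point of $x\mapsto c+\lambda x$. In the basis $(x-x_0)^j$ the operator is triangular, so its trace is $\varphi(x_0)/(1-\lambda)$.

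For $p$-integral rationals $0\le a<1$, set
$$\Theta(a)=\begin{cases}\bigl(\Gamma_p(a)\Gamma_p(\frac12-a)/\Gamma_p(\frac12)\bigr)^d,&a\le\frac12,\\[2pt] \bigl(p\,\Gamma_p(a)\Gamma_p(\frac32-a)/\Gamma_p(\frac12)\bigr)^d,&a>\frac12.\end{cases}$$

*The case $L=U$.* The $k$th summand has fixed point $x_0=-k/(p-1)$. By (2.1) and (A), $F_k(px_0)=\Theta(k/(p-1))$ for $k\le p-2$. For $k=p-1$ the value is $p^d$, and this term cancels $\operatorname{Tr}U'=p^d/(1-p)$. Thus, by (B),
$$\operatorname{Tr}\bar U=\frac1{1-p}\sum_{k=0}^{p-2}\Theta\Bigl(\frac k{p-1}\Bigr)=H_d .$$

*The case $L=U\iota$.* Put $a_k=(2k+1)/(2p+2)$ for $0\le k\le p$. For $k\le p-1$, the $k$th summand has fixed point $x_0=-a_k$. There $k+px_0=-\frac12-x_0$, so $f(k+px_0)=f(-a_k)$. By (2.1) and (A), $F_k(px_0)=\Theta(a_k)$.

The operator $U'\iota'$ has fixed point $x_0=1/(2p+2)$, with $px_0=a_p-\frac12\in p\mathbb Z_p$. Its trace is $-p^df(-a_p)/(1+p)=-\Theta(a_p)/(1+p)$. Thus
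$$\operatorname{Tr}(\bar U\iota)=\frac1{p+1}\sum_{k=0}^p\Theta(a_k).$$
The characters of $\mathbb F_{p^2}^\times$ extending $\phi$ are $\theta_k=\omega_{p^2}^{-(p^2-1)a_k}$ for $0\le k\le p$. Since $\{pa_k\}=\{\frac12-a_k\}$, (B) gives $\Theta(a_k)=(\mathfrak G_{\theta_k}/\tau)^d$.

The last assertion follows from $\operatorname{Tr}(\bar U|P^-)=\frac12\bigl(\operatorname{Tr}\bar U-\operatorname{Tr}(\bar U\iota)\bigr)$. ∎

**Lemma 8.** $\mathbf M[(\mathfrak G_\theta/\tau)^6]=p^2-pH_4$.

*Proof.* Write $\mathbb E_\xi$ for the average over the characters $\xi$ of $F^\times$. Let $\delta(\xi)$ be 1 if $\xi$ is trivial and 0 otherwise.

*Step 1: Barnes' identity.* For a character $\lambda$ of $F^\times$ and $v\in E$,
$$\sum_{w\in E^\times}\lambda(Nw)\psi(\operatorname{tr}(vw))=s_E\,\mathfrak g(\lambda)\sum_{c\in F^\times}\lambda(c)\psi(cNv)+p(p-1)\delta(\lambda)\mathbf 1_{v=0}.\tag{5.1}$$
Indeed, if $v$ is invertible, both sides equal $s_E\,\mathfrak g(\lambda)^2\bar\lambda(Nv)$, by Hasse–Davenport. If $v$ is not invertible and $\lambda\ne1$, both sides vanish. If $\lambda=1$, both sides equal $1-p$ for a nonzero zero divisor $v$, and $|E^\times|$ for $v=0$.

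Let $\theta$ be any character of $E^\times$, with restriction $\kappa$ to $F^\times$. In the double sum over $w,w'$ for $\mathfrak G_\theta(\chi)\mathfrak G_\theta$, substitute $w'=z\bar w$. This gives
$$\mathfrak G_\theta(\chi)\mathfrak G_\theta=\sum_{z}\theta(z)\sum_w(\chi\kappa)(Nw)\,\psi\bigl(\operatorname{tr}((1+\bar z)w)\bigr).$$
Apply (5.1), and replace $z$ by $z/c$ in the main term. That term becomes
$$s_E\,\mathfrak g(\chi\kappa)\sum_z\theta(z)\psi(\operatorname{tr}z)\sum_c\chi(c)\psi\bigl(c+(Nz)/c\bigr).$$
The inner sum equals $\mathbb E_\xi\,\mathfrak g(\chi\bar\xi)\mathfrak g(\bar\xi)\xi(Nz)$. Therefore
$$\mathfrak G_\theta(\chi)\mathfrak G_\theta=\mathfrak g(\chi\kappa)\,\mathbb E_\xi\bigl[\mathfrak g(\chi\bar\xi)\mathfrak g(\bar\xi)\mathfrak G_\theta(\xi)\bigr]+p(p-1)\kappa(-1)\delta(\chi\kappa).\tag{5.2}$$

*Step 2: the cube.* Put
$$I(\xi)=\mathbb E_\chi\bigl[\mathfrak g(\bar\chi)^2\mathfrak g(\phi\chi)\mathfrak g(\chi\bar\xi)\bigr].$$
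Use (5.2) to compute $\mathfrak G_\theta^2$ for $E=F\times F$ and $\theta=(\phi,\bar\xi)$. It gives
$$\tau^2\mathfrak g(\bar\xi)^2=\mathfrak g(\phi\bar\xi)I(\xi)+p(p-1)\delta(\phi\bar\xi).$$
Hence $I(\xi)=\xi(-1)\mathfrak g(\bar\xi)^2\mathfrak g(\phi\xi)$ for every $\xi$. For $\xi=\phi$, both sides are $-p$.

Now let $\theta$ extend $\phi$, for either $E$. By (5.2),
$$\mathfrak G_\theta^2=\tau\,\mathbb E_\chi\bigl[\mathfrak g(\bar\chi)^2\mathfrak G_\theta(\chi)\bigr].$$
Multiply by $\mathfrak G_\theta$, apply (5.2) again, and insert the value of $I(\xi)$. The result is
$$\mathfrak G_\theta^3=\tau\Bigl(p^2+\mathbb E_\xi\bigl[C(\xi)\mathfrak G_\theta(\xi)\bigr]\Bigr),\qquad C(\xi)=\xi(-1)\mathfrak g(\bar\xi)^3\mathfrak g(\phi\xi).\tag{5.3}$$

*Step 3: orthogonality.* The average $\mathbf M_\pm[\theta(z)]$ equals $\phi(z)$ for $z\in F^\times$ and is 0 otherwise. Hence $\mathbf M[\mathfrak G_\theta(\xi)]=0$, because the contributions of the two algebras have opposite signs.

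In the average of a product of two Gauss sums, only the pairs $(z,c\bar z)$ with $c\in F^\times$ survive. Each $(t,n)\in F\times F^\times$ equals $(\operatorname{tr}z,Nz)$ for exactly two pairs $(E,z)$. So
$$\mathbf M[\mathfrak G_\theta(\xi)\mathfrak G_\theta(\xi')]=\sum_{c,n\in F^\times}\sum_{t\in F}\phi(cn)\xi(n)\xi'(c^2n)\psi((1+c)t)=\epsilon p(p-1)\delta(\phi\xi\xi').$$
Squaring (5.3) and averaging gives
$$\mathbf M[\mathfrak G_\theta^6]=\tau^2\Bigl(p^4+\epsilon p\,\mathbb E_\xi\bigl[C(\xi)C(\phi\bar\xi)\bigr]\Bigr).$$
Here $C(\xi)C(\phi\bar\xi)=\epsilon\,\mathfrak g(\bar\xi)^4\mathfrak g(\phi\xi)^4$, whose average is $-\epsilon p^2H_4$. Dividing by $\tau^6=p^2\tau^2$ proves the lemma. ∎

**Proposition 9.** *The trace of $\bar U$ on $V$ is $b(p)$ if $d=6$, and $a(p)$ if $d=4$.*

*Proof.* Let $d=6$. By Lemmas 7 and 8, the trace on $P^-$ is $pH_4-p^2$. By (4.2), $\bar U$ acts on the line $P^+/V$ by $\epsilon p^2$. So, by (C),
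$$\operatorname{Tr}(\bar U|V)=H_6-(pH_4-p^2)-\epsilon p^2=b(p).$$
If $d=4$, then $V=P\cap\ker\rho$ and $\bar U$ acts on $P/V$ by $p$. The trace on $V$ is $H_4-p=a(p)$. ∎

## 6. Integrality

We first note a fact about the case $(d,p)=(6,5)$. Modulo 5 we have $e\equiv y^4-y^2$ and $y\equiv x-1$. So $e(k)\equiv0$ when $k\equiv0,1,2\pmod5$. By (2.1) and (2.3), $A(k)\equiv0$ when $k\equiv3,4\pmod 5$. Thus
$$\Sigma_n(e)\equiv0\pmod5\quad\text{for all }n,\qquad\text{if }(d,p)=(6,5).\tag{6.1}$$

**Proposition 10.** *For $g\in\{1,e\}$ we have*
$$Ug=\alpha_g+\beta_g\,e+p^d\Delta r_g,$$
*where $\bar Ug=\alpha_g+\beta_ge$, $\alpha_g\in\mathbb Z_p$, $\beta_g\in p^{d-2}\mathbb Z_p$ and $r_g\in\mathcal T^\circ$. Moreover, $\beta_g\in p^{d-1}\mathbb Z_p$, except possibly when $(d,p)=(6,5)$ and $g=1$.*

*Proof.* Write $Ug(x)=W(px)$, where
$$W(t)=\sum_{k=0}^{p-1}F_k(t)g(k+t)=\sum_jw_jt^j\in\mathbb Z_p[[t]].$$
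Since $px=py-p/4$, we have $Ug=\sum_j\tilde w_jp^jy^j$ with $\tilde w_j\in\mathbb Z_p$ and $\tilde w_j\equiv w_j\pmod p$. As $g$ is even, (3.3) gives
$$Ug=\sum_{j\text{ even}}\tilde w_jp^jy^j+\tfrac12p^d\Delta Kg.\tag{6.2}$$

We claim that $v_p(D_j)\le j-d$ for even $j\ge d$. For $j=d$, the number $D_d=\ell+1$ is a unit. For $j\ge d+2$ we have $j/4\le j-d$, so it suffices to show that $v_p(D_j)\le j/4$. If $d=6$, this follows from $v_p(D_j)=v_p((j/2-1)!)$. If $d=4$, it follows from $D_j\mid j!$ and $p\ge5$.

So for even $j\ge d$, both $\Pi(p^jy^j)$ and $\sigma(p^jy^j)$ lie in $p^d\mathbb Z_p[x]$. Applying (3.4) to the sum in (6.2), we obtain $Ug=\bar Ug+p^d\Delta r_g$ with $r_g\in\mathcal T^\circ$, and
$$\bar Ug\equiv\sum_{j\text{ even},\ j\le d-2}\tilde w_jp^jy^j\pmod{p^d}.$$
We know that $\bar Ug\in V$, and $e$ is monic of degree $d-2$ in $y$ with no constant term. Hence $\alpha_g\in\mathbb Z_p$ and
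$$\beta_g\equiv p^{d-2}w_{d-2}\pmod{p^{d-1}}.$$

It remains to show that $p\mid w_{d-2}$ outside the exceptional case. Consider the rational function
$$\frac{R_m(x)^\ell\,g(x)}{(x-x^p)^{\ell-1}}\in\mathbb F_p(x).$$
All its poles lie in $\mathbb F_p$, and its degree is at most $\ell-2-p(\ell-1)\le-2$. So its residues at the points of $\mathbb F_p$ sum to zero. At $x=k+t$ we have $x-x^p=t(1-t^{p-1})$. By (2.6), the vanishing of this sum says that
$$[t^{d-2}]\ \frac{W(t)}{(1-t^{p-1})^{\ell-1}}\equiv0\pmod p.\tag{6.3}$$
If $p>d-1$, this is the required congruence $w_{d-2}\equiv0$. Two cases remain.

If $(d,p)=(6,5)$, then (6.3) reads $w_4+2w_0\equiv0$. For $g=e$, (6.1) gives $w_0=\Sigma_5(e)\equiv0$, so $w_4\equiv0$.

If $(d,p)=(6,3)$, then (6.3) reads $w_4+2w_2\equiv0$. By (2.6), $\epsilon w_2$ is congruent to the sum of the finite residues of $R_1^3g$. This sum is the coefficient of $x^{-1}$ in the expansion at $\infty$. In characteristic 3 we have $R_1^3=x^{-3}+O(x^{-6})$, so it equals the coefficient of $x^2$ in $g$. That coefficient vanishes modulo 3 both for $g=1$ and for $g=e\equiv(x+1)^4$. Hence $w_4\equiv0$. ∎

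## 7. Proofs of the main results

Write $S(n)=S_d(n)=\Sigma_n(1)$ and $S^*(n)=\Sigma_n(e)$. Both lie in $\mathbb Z_p$. Let $c=b(p)$ if $d=6$, and $c=a(p)$ if $d=4$. In this section $O(z)$ denotes an element of $z\mathbb Z_p$.

Apply $\Sigma_n$ to Proposition 10 and use (3.1). For all $n\ge1$,
$$\begin{aligned}S(np)&=\alpha_1S(n)+\beta_1S^*(n)+O(n^dp^d),\\ S^*(np)&=\alpha_eS(n)+\beta_eS^*(n)+O(n^dp^d).\end{aligned}\tag{7.1}$$
By Propositions 9 and 6,
$$\alpha_1+\beta_e=c,\qquad \alpha_1\beta_e-\alpha_e\beta_1=p^{d-1}.$$
The first line of (7.1) therefore becomes
$$S(np)-cS(n)=-\beta_eS(n)+\beta_1S^*(n)+O(n^dp^d).\tag{7.2}$$

**The two-term congruences.** The right side of (7.2) is divisible by $p^{d-1}$. This follows from Proposition 10, together with (6.1) when $(d,p)=(6,5)$. This proves (1.2) and the first congruence of Theorem 3.

**The three-term congruences.** Replace $n$ by $np$ in (7.2), and substitute (7.1) on the right. The terms in $S^*(n)$ cancel. The coefficient of $S(n)$ is $\alpha_e\beta_1-\alpha_1\beta_e=-p^{d-1}$. Hence
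$$S(np^2)-cS(np)+p^{d-1}S(n)=O(\beta_en^dp^d)+O(\beta_1n^dp^d)+O(n^dp^{2d}).$$
By Proposition 10, the right side is $O(n^dp^{2d-1})$, or $O(n^dp^{2d-2})$ if $(d,p)=(6,5)$. Replacing $n$ by $np^{s-2}$ gives the modulus $p^{ds-1}$, or $5^{6s-2}$ in the exceptional case. This completes the proof of Theorem 1 and gives the second congruence of Theorem 3.

**The unit root.** Suppose that $p\nmid c$. Let $\gamma$ be the unit root of $T^2-cT+p^{d-1}$, and let $\gamma'=p^{d-1}/\gamma$ be the other root. Put
$$Y_s=S(np^s)-\gamma S(np^{s-1}).$$
Since $\gamma\equiv c\pmod{p^{d-1}}$, the two-term congruence gives $p^{d-1}\mid Y_1$. For $s\ge2$,
$$Y_s-\gamma'Y_{s-1}=S(np^s)-cS(np^{s-1})+p^{d-1}S(np^{s-2}).$$
The right side is divisible by $p^{ds-2}$, and hence by $p^{(d-1)s}$. By induction, $p^{(d-1)s}\mid Y_s$ for all $s\ge1$. Taking $n=1$ shows that $S(p^s)\equiv\gamma^s\pmod p$ is a unit, so we may pass to the quotients. This proves Corollary 2 and the last assertion of Theorem 3. ∎
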